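# The critical dimension for total disconnectedness of super-Brownian motion with stable branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a universal additive constant, the dimension from which the support of super-Brownian motion with $(1+\beta)$-stable branching is totally disconnected: it is $4/\beta+O(1)$. For small $\beta$, the support contains non-trivial connected sets when $d\le 4/\beta-10^5$, and it is totally disconnected when $d\ge 4/\beta-1.01$. For small $\beta$, the second statement answers a question of Perkins and Sénizergues and shows that their condition $d\geq4/\beta-1$ is not sharp.

## 1. Introduction

Let $X$ be super-Brownian motion in $\mathbb R^d$ with branching mechanism a positive multiple of $\lambda^{1+\beta}$, where $0<\beta\le1$. More than thirty years ago Dawson asked, for $\beta=1$, in which dimensions the closed support of $X_t$ is totally disconnected (TD). A *continuum* will mean a compact connected set with more than one point.

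**Previous results.** The measure $X_t$ is singular for $d\ge2/\beta$ [F], and its support then has Hausdorff dimension $2/\beta$ [Da].

* For $\beta=1$, the support contains intervals if $d=1$ and is TD if $d\ge4$ (Perkins [P, §III.6]). For $d\ge 3$, Tribe [T] proved that $X_t$-almost every point is its own component.
* For stable branching, Delmas [De] proved that the support is TD if $d>4/\beta$.
* Perkins and Sénizergues [PS] studied a hierarchical toy model. They proved that its support is TD for $d\ge4/\beta-1$. They also found continua near $d=2/\beta$ for Poisson offspring and a large base (conditionally, when $d=2$).

In [PS, §1] they ask whether the superprocess itself has TD support for $d\ge4/\beta-1$. For $\beta=1$ they conjecture that it has continua when $d=2/\beta$.

To our knowledge, the problem for the superprocess was open at every point of the range $2/\beta\le d<4/\beta$.

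**Theorem 1.** *There is $\beta_0>0$ such that the following hold for $\beta\le\beta_0$, every finite initial measure, and every fixed $t>0$.*

*(a) If $d\le4/\beta-10^5$, then almost surely every open set meeting $\operatorname{supp}X_t$ contains a continuum lying in $\operatorname{supp}X_t$.*

*(b) If $d\ge4/\beta-1.01$, then $\operatorname{supp}X_t$ is almost surely totally disconnected.*

By Lemma 4 below, there is an integer $d_c(\beta)$ such that the support is almost surely TD exactly when $d\ge d_c(\beta)$. For $\beta>\beta_0$ we have $1\le d_c(\beta)\le4/\beta+1$ by [De]. This gives:

**Corollary 2.** *There is an absolute constant $C$ such that $|d_c(\beta)-4/\beta|\le C$ for all $\beta\in(0,1]$.*

Thus, of the roughly $2/\beta$ undecided dimensions, only a bounded number remain. Part (a) covers $d=2/\beta$ for small $\beta$, and it also covers supports whose dimension exceeds $d/2$ by only a constant. Our proofs need $\beta$ small. **They do not settle Dawson's original cases $\beta=1$, $d=2,3$.**

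**Method.** For (a), we extract an almost regular tree from very large birth events and glue its subtrees together. The gluing uses a fixed-point inequality in the spirit of Chayes, Chayes and Durrett [CCD]. See [DGZ] for another fractal connectivity phenomenon in high dimensions.

For (b), we colour the particles red and blue and, as in [PS], count nearby pairs of opposite colours. For the superprocess this count grows exponentially in mean when $d<4/\beta$. We therefore keep moving the cut, by recolouring any red family that is much more strongly attached to blue than to red. As $\beta\to0$, the gain is governed by a one-dimensional Poisson problem, and we show that it beats the growth.

## 2. Preliminaries

Put
$$b=1/\beta,\qquad \sigma=2b-d/2 .$$
By scaling we take the time to be $1$. Unsubscripted constants $C$ are absolute.

We use the standard reduced-tree description ([DP, Chapter 3, in particular Theorems 3.9 and 3.10]; see also [DL, §2.7]). The measure $X_1$ is the sum of a Poisson number of independent clusters. The ancestors at time $1-e^{-s}$ of one cluster form a particle system $(\mathcal N_s)_{s\ge0}$ with the following properties.

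* It starts from one particle, which we place at the origin.
* Particles branch at rate $1$, with offspring law $\sum_n\pi_nz^n=z+b\big((1-z)^{1+\beta}-(1-z)\big)$. In particular $\pi_0=\pi_1=0$ and $E|\mathcal N_s|=e^{bs}$.
* Between branchings, particles follow independent time-changed Brownian motions, with variance $e^{-s}-e^{-s'}$ per coordinate on $[s,s']$.
* The cluster is a constant multiple of $\lim_n e^{-bn}\sum_{u\in\mathcal N_n}\delta_{x_u}$, where $x_u$ is the position of $u$.

From now on, "time" means $s$. Let $S$ be the support of the cluster, and let $S_u\ne\emptyset$ be the support of the part descended from $u$. Then $S=\bigcup_{u\in\mathcal N_s}S_u$. Given the past, the sets $e^{s/2}(S_u-x_u)$ are independent copies of $S$.

**The spine.** We use the many-to-one formula [LPP, HR]. The expectation of a sum over $\mathcal N_s$ equals $e^{bs}$ times the corresponding expectation for a system with one marked lineage, the spine. The spine moves like an ordinary particle and splits into $n$ children at rate $n\pi_n$. Its $n-1$ unmarked children, called *side particles*, start independent ordinary systems.

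Define the *height* of a branch point with $n$ children by
$$y=\beta\log n-\log b,\qquad\text{so that } n=(be^y)^b .$$
Branch points on the spine form a Poisson process with intensity $ds\,\nu(dy)$, where $\nu$ has mass $b+1$. Since $\sum n\pi_nz^{n-1}=(b+1)(1-(1-z)^\beta)$, we have
$$\sum_{m>n}m\pi_m=(b+1)\prod_{1\le j<n}(1-\beta/j).$$
The product lies between $(1-\beta)n^{-\beta}$ and $n^{-\beta}$. Hence
$$\nu(y,\infty)\le4e^{-y},\qquad \nu(y,\infty)\to e^{-y}\quad(b\to\infty).\tag{1}$$

**Lemma 3.** *Let $\varrho$ be the supremum of $|x_u|$ over all particles and times. Then $Ee^{\lambda\varrho^2}<\infty$ for $\lambda<1/2$. Almost surely, for all large integers $n$, the descendants of each $u\in\mathcal N_n$ stay within distance $ne^{-n/2}$ of $x_u$.*

*Proof.* Given $\kappa>0$, choose $m$ with $\sum_{n\ge m}e^{-n/4}\le\kappa$. Let $B^*$ be the maximal modulus of Brownian motion on $[0,1]$. Split each lineage at the integer times $n\ge m$. The first moment gives
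$$P(\varrho>x)\le e^{bm}P(B^*>(1-\kappa)x)+\sum_{n\ge m}e^{b(n+1)}P(B^*>xe^{n/4}).$$
This proves the first claim. The second follows by scaling and Borel–Cantelli. ∎

**Lemma 4.** *Either $S$ is almost surely TD, or almost surely every open set meeting $S$ contains a continuum lying in $S$. The same alternative then holds for $\operatorname{supp}X_1$. If the second alternative holds in dimension $d$, it holds in all lower dimensions.*

*Proof.* Suppose that $S$ contains a continuum with positive probability. Since $|\mathcal N_s|\to\infty$, this probability is $1$, and so every $S_u$ contains a continuum. By Lemma 3, every open set meeting $S$ contains some $S_u$.

The statement about $X_1$ follows because a finite union of compact TD sets is TD.

Finally, some coordinate is non-constant on any continuum, and by symmetry it is the first coordinate with positive probability. Projecting onto the first $d'$ coordinates gives the set $S$ in dimension $d'$. ∎

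By Lemma 4, it suffices to prove the following two statements for large $b$:

* for $d=\lfloor4b-10^5\rfloor$, the set $S$ contains a continuum with positive probability;
* for $d=\lceil4b-1.01\rceil$, the set $S$ is almost surely TD.

## 3. Existence of continua

In this section $d=\lfloor4b-10^5\rfloor$ and $b$ is large. Set
$$h=10^{-3},\quad \eta=h/10,\quad \theta=\eta^2/2,\quad N=d^2,\quad \ell_n=\sqrt d\,e^{-nh/2}.$$
Since $\sigma\ge5\cdot10^4$, we have $\theta e^{\sigma h/2}\ge2$. We also use $P(|G|>2\sqrt d)\le e^{-d/2}$ for a standard Gaussian vector $G$.

### 3.1 The tree of hubs

A *hub of generation $n$* is a branch point with time in $[nh,nh+\eta]$ and height in $[0,\eta]$. For a hub $u$, write $s_u$, $x_u$ and $n_u$ for its time, position and number of children. Put
$$t_u=e^{-s_u},\qquad W(u)=n_ut_u^b .$$
Note that $n_u\le K:=(be^\eta)^b\le e^{d^2}$.

Let $u$ have generation $n$. In the subtree of each child of $u$, take the earliest hub of generation $n+1$, if there is one. These hubs are the *successors* of $u$. They are selected using the genealogy alone. Given their times, sizes and positions, their subtrees are independent and have the ordinary law. In this section, descendants of a hub are its iterated successors.

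A successor $v$ is *legal* if $|x_v-x_u|\le\ell_n/10$. A descendant is legal if every step leading to it is legal. All legal descendants of $u$ lie within $201\ell_n$ of $x_u$.

**Lemma 5.** *Given a hub $u$, the expected sum of $W$ over its successors is $\theta_uW(u)$ for some $\theta_u\ge\theta$. With probability at least $1-\exp(-e^{0.7hb})$, the hub has at least $e^{0.7hb}$ legal successors.*

*Proof.* By the spine formula, $\theta_u$ equals $\nu[0,\eta]$ times an integral over the next time window. The integrand at time $s$ is the probability that a spine system run from $s_u$ to $s$ contains no hub of the next generation.

We have $s-s_u\le2h$. By (1), with probability at least $0.99$ the spine has no branch point of height above $-1$. On that event, the expected number of side particles is at most $(b+1)b^be^{-b}$. Each side particle produces in mean at most $e^{2hb}\sum_{n\ge b^b}\pi_n\le e^{2hb}(b+1)b^{-b}$ hubs. The product of these two bounds tends to $0$. Hence $\theta_u\ge0.9\,\eta\,\nu[0,\eta]\ge\theta$.

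The weight of a successor is at most $e^{-b(h-2\eta)}W(u)$. Its displacement has variance at most $2he^{-nh}$ per coordinate, so it is legal with probability at least $1/2$. The number of legal successors is therefore binomial with mean at least $\frac\theta2e^{0.8hb}$. Chernoff's bound finishes the proof. ∎

Two hubs of generation $n$ with disjoint subtrees are *close* if their distance is at most $\ell_n/2$. Two legal successors of the same hub are close.

**Lemma 6.** *Take two hubs of generation $n$ with disjoint subtrees, at distance at most $0.8\ell_n$. With probability at least $C^{-1}e^{-4\eta b}$, they have respective legal descendants in generation $n+N$ that are close.*

*Proof.* By scaling take $n=0$. Call the two hubs $o,o'$, and put $r=x_o-x_{o'}$ and $t_*=e^{-Nh}$.

Give each root mass $\mu=1$. For a successor $v$ of $u$, set $\mu(v)=\mu(u)W(v)/(\theta_uW(u))$. In each of the two trees, every generation has expected total mass $1$. Since $b=d/4+\sigma/2$, a descendant $u$ in generation $j$ satisfies
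$$\mu(u)\le\theta^{-j}e^{2\eta b}t_u^b\le2^{-j}e^{2\eta b}t_u^{d/4}.\tag{2}$$

For $u$ in generation $N$, let $\bar x_u$ be the position of its ancestor at time $Nh$. Let $\mathcal B$ be the ball of radius $\ell_N/4$ about the origin. Define
$$Z=\sum_{u,v}\mu(u)\mu(v)\mathbf 1\{\bar x_u-\bar x_v\in\mathcal B\},$$
where $u$ and $v$ range over generation $N$ of the two trees. Given the genealogy, $\bar x_u-\bar x_v$ is Gaussian with mean $r$ and variance $T=t_o+t_{o'}-2t_*\in[1.9,2]$ per coordinate. Let $f$ be its density. The ball $\mathcal B$ contains a cube of side $\sqrt{t_*}/2$, so
$$p:=EZ=\int_{\mathcal B}f\ge C^{-d}t_*^{d/2}.$$

*Second moment.* Consider two pairs $(u,v)$ and $(\tilde u,\tilde v)$. Let $\alpha$ be the last common hub of $u,\tilde u$, and let $\alpha'$ be that of $v,\tilde v$. Let $j,j'$ be their generations, and put $\tau=t_\alpha+t_{\alpha'}$. The two difference vectors have correlation $\lambda\ge0$, with $(1-\lambda)T\ge\tau-2t_*$. Write $p^2\Gamma(\alpha,\alpha')$ for the probability that both lie in $\mathcal B$.

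Distinct children evolve independently. Hence, given $\alpha$, the expected sum of $\mu(u)\mu(\tilde u)$ over pairs with last common hub $\alpha$ is at most $\mu(\alpha)^2$. By (2),
$$EZ^2\le p^2e^{4\eta b}\sum_{j,j'\le N}2^{-j-j'}\sup\,(t_\alpha t_{\alpha'})^{d/4}\,\Gamma(\alpha,\alpha'),\tag{3}$$
where the supremum is over the possible times in generations $j,j'$. Note that $(t_\alpha t_{\alpha'})^{d/4}\le(\tau/2)^{d/2}$.

Suppose first that $\tau\ge2dt_*$. By Cauchy–Schwarz, the joint density $f_2$ of the two differences satisfies $f_2(x,x')^2\le f_2(x,x)f_2(x',x')$. For $x\in\mathcal B$ we have $|x-r|^2\le dT/2$, and therefore
$$\frac{f_2(x,x)}{f(x)^2}=(1-\lambda^2)^{-d/2}\exp\Big(\frac{|x-r|^2}{T}\,\frac{\lambda}{1+\lambda}\Big)\le(1-\lambda)^{-d/2}\le2(\tau/2)^{-d/2}.$$
Here we used $\log(1+\lambda)\ge\lambda/(1+\lambda)$ and $1-\lambda\ge(1-1/d)\tau/2$. In this case the quantity under the supremum in (3) is at most $2$.

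Suppose next that $\tau<2dt_*$. Then $j,j'\ge N/2$, and $\Gamma\le1/p$ bounds the same quantity by $(Cd)^d$. Since $2^{-N}(Cd)^d\to0$, we conclude that $EZ^2\le Ce^{4\eta b}p^2$.

*Legality.* Let $Z'\le Z$ keep only the terms in which $u,v$ are legal and lie within $\ell_N/10$ of $\bar x_u,\bar x_v$. Such pairs are close.

Condition on the genealogy and on $\bar x_u-\bar x_v=x\in\mathcal B$. The step out of generation $j$ on either lineage is then Gaussian. Its variance per coordinate is at most $2he^{-jh}$, and its mean has norm at most $2he^{-jh}\sqrt d$. Since $2\sqrt{2h}+2h<1/10$, it is illegal with probability at most $e^{-d/2}$. The same bound applies to the two final displacements.

Thus $EZ'\ge(1-2(N+1)e^{-d/2})p\ge p/2$. The lemma follows from $P(Z'>0)\ge(EZ')^2/EZ^2$. ∎

### 3.2 Gluing

Put $M=500e^{(N+1)h/2}$ and $q=e^{-d^5}$, and fix a final generation $n$. Two sets of generation-$n$ hubs *touch* if they have respective members at distance at most $M\ell_n$.

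Define the *core* $\mathcal C_n(u)$ of a hub $u$ recursively. In generation $n$ it is $\{u\}$. In an earlier generation, form a graph on the legal successors of $u$ that have non-empty cores, joining two of them when their cores touch. Choose a component with the most vertices, by a fixed rule, and take the union of their cores. If the graph is empty, so is the core. By construction, any two points of a core are joined within it by steps of length at most $M\ell_n$.

**Lemma 7.** *For any close pair of hubs of generation $j\le n$, given their times, sizes and positions, their cores fail to touch with probability at most $q$.*

*Proof.* We use induction on $n-j$. If $n-j\le N+1$, the choice of $M$ ensures that the cores touch whenever both are non-empty. By Lemma 5, the failure probability is at most $2(N+1)\exp(-e^{0.7hb})\le q$.

Now let $n-j>N+1$, and call the two hubs $u,v$.

*Step 1: at most two successors are lost.* By induction and independence, the probability that two disjoint pairs of legal successors of $u$ both have non-touching cores is at most $K^4q^2$. Outside this event, we can delete at most two legal successors so that the remaining cores touch pairwise. If $u$ has at least five legal successors, $\mathcal C_n(u)$ then contains the cores of all but at most two of them. The same holds for $v$.

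*Step 2: perfect hubs.* Call a hub *perfect* if it, and each of its legal descendants in the next $N-1$ generations, has at least two legal successors, all with pairwise touching cores. The core of a perfect hub contains the cores of all its legal descendants $N$ generations later, and those cores are non-empty. By induction and Lemma 5, a hub of generation $j+1$ satisfies
$$P(\text{not perfect})\le2NK^{N+1}q\le\sqrt q.\tag{4}$$

*Step 3: many independent trials.* Outside probability $2\exp(-e^{0.7hb})$, we can form $\lceil e^{0.7hb}\rceil$ disjoint pairs $(u_i,v_i)$ of legal successors of $u$ and $v$. Each pair is at distance at most $0.7\ell_j\le0.8\ell_{j+1}$.

The cores of $u_i$ and $v_i$ touch if three things happen: Lemma 6 produces a close pair of descendants, the cores of the first such pair touch, and $u_i,v_i$ are perfect. This has probability at least
$$C^{-1}e^{-0.4hb}-q-2\sqrt q\ge e^{-hb/2}.$$
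The trials are conditionally independent. Hence at least five of them succeed, outside probability $\exp(-e^{hb/10})$.

By Step 1, one successful pair is retained in both $\mathcal C_n(u)$ and $\mathcal C_n(v)$. The total failure probability is at most
$$2K^4q^2+2\exp(-e^{0.7hb})+\exp(-e^{hb/10})\le q.\qquad∎$$

**Proof of Theorem 1(a).** With positive probability, the first branch point is a hub $o$ of generation $0$. Condition on $o$, and let $n>N$. By Lemma 7, the bound (4) applies to $o$.

Using the genealogy alone, choose two descendants in generation $N$ through different successors of $o$. With probability tending to $1$ as $b\to\infty$, they exist, are legal, and are at distance at least $1$. The last point holds because their difference is Gaussian with variance at least $1$ per coordinate. Their cores lie within $201\ell_N=o(1)$ of them.

Fix a large $b$. Then $P(\operatorname{diam}\mathcal C_n(o)\ge1/2)\ge1/2$ for every $n>N$. With probability at least $1/2$, this event occurs for infinitely many $n$. Take a Hausdorff limit of the corresponding cores along a subsequence. It has diameter at least $1/2$. It is connected because $M\ell_n\to0$, and it lies in $S$ by Lemma 3. Lemma 4 completes the proof. ∎

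## 4. A Poisson estimate

Put $\Lambda=0.51$. Let $\Pi,\Pi'$ be independent Poisson processes on $(0,\infty)\times\mathbb R$ with intensity $e^{-y}ds\,dy$. Let $H\ge0$ be independent of them, with $P(H>x)\le4e^{-x}$. Define
$$Y(r)=\max\Big\{H-r,\ \max_{(s,y)\in\Pi}\big(y-|s-r|\big)\Big\}.$$
A *breach before $k$* consists of points $(s,y)\in\Pi$ and $(s',y')\in\Pi'$ with $s,s'<k$, and a time $r\in(0,s)$, such that
$$y+y'-|s-s'|>2Y(r)+\log8 .$$

**Proposition 8.** *For integers $k\ge1$, $P(\text{no breach before }k)\le Ce^{-\Lambda k}$.*

*Proof.* **Step 1: the zigzag.** The function $Y$ has slopes $\pm1$. Given $Y$ on $[0,r]$, the process $\Pi$ is still Poisson on $\{s>r,\ y-(s-r)<Y(r)\}$.

If $Y$ is rising at $r$, then $\Pi$ has one point on the upper boundary of this region, and its time has density proportional to $e^{-s}$. So a rise ends at rate $1$. If $Y$ is falling, the region exposed during $dr$ has mass $2e^{-Y(r)}dr$. So a fall ends at rate $2$ per unit increase of $e^{-Y}$.

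Let $v_0<p_1<v_1<p_2<\cdots$ be the successive times of valleys and peaks, with $v_0=0$ if $Y$ starts by rising. Put $z_n=e^{-Y(v_n)}$ and $q_n=e^{-Y(p_n)}$. Then
$$q_n=U_nz_{n-1},\qquad z_n=q_n+\mathcal E_n,\qquad e^{-Y(0)}\le z_0\le1+\mathcal E_0 .$$
Here the $U_n$ are uniform on $(0,1)$, the $\mathcal E_n$ are exponential with rate $2$, and all are independent of each other and of $Y(0)$. Also $P(Y(0)>x)\le5e^{-x}$.

Put $R_n=\max(z_0,\dots,z_{n-1})$. Let $g=0$ on $[0,v_0]$, and let
$$g(s)=\tfrac18R_n^2e^{Y(s)}\qquad(v_{n-1}<s\le v_n).$$
Each peak is a point of $\Pi$. Suppose $p_n<k$. Then any $(s',y')\in\Pi'$ with $s'\in(v_{n-1},v_n\wedge k)$ and $e^{-y'}<g(s')$ gives a breach: take $s=p_n$, and take $r$ near the lowest earlier valley. Therefore
$$P(\text{no breach before }k\mid Y)\le\exp\Big(-\int_0^{k'}g\Big),$$
where $k'$ is the last time in $[0,k]$ at which $Y$ is not rising (or $0$).

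Given the past, $Y$ rises throughout $[j+1,k]$ with probability at most $e^{-(k-j-1)}$. Summing over $j=\lfloor k'\rfloor$, we see that it suffices to prove
$$E\sup_se^{\Phi(s)}\le C,\qquad\text{where }\Phi(s)=\Lambda s-\int_0^sg.\tag{5}$$

**Step 2: reduction to the chain.** Put
$$\tau_n=R_n^2\Big(\frac1{q_n}-\frac1{z_{n-1}}\Big),\qquad G_n=\prod_{i\le n}U_i^{-2\Lambda}e^{-\tau_i/4}.$$
Since $\Phi$ decreases where $g>1$, we need only bound it at times with $g(s)\le1$.

For $s\in[p_n,v_n]$, we integrate over each rise and fall, and sum by parts using that $R_i$ is non-decreasing. This gives
$$\int_0^sg\ge\frac14\sum_{i\le n}\tau_i-g(s).$$
Moreover $s\le v_n=2\sum_{i\le n}\log(1/U_i)+Y(0)+\log z_n$.

For $s\in[v_n,p_{n+1}]$ with $g(s)\le1$, we have $g(v_n)\le1$ and $\Phi(s)\le\Phi(v_n)+\Lambda\log(1/U_{n+1})$. On $[0,v_0]$ we have $\Phi\le\Lambda v_0$. Altogether,
$$\sup_se^{\Phi(s)}\le e^{1+\Lambda Y(0)}\sum_{n\ge0}G_nz_n^\Lambda U_{n+1}^{-\Lambda}.\tag{6}$$

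**Step 3: an elementary inequality.** For $R,D>0$ and $\omega=2RD/(R+D)$,
$$\frac{1-e^{-\omega}}{R+D}\le\frac1{2+D}.\tag{7}$$
With $\lambda=D/(R+D)$, this says that $(1-e^{-\omega})^{-1}\ge\lambda+4\lambda(1-\lambda)/\omega$.

If $\omega\ge4$, the right side is at most $1$ for $\lambda\in[0,1]$. If $\omega\le4$, it is at most $\frac12+\frac1\omega+\frac\omega{16}$, while
$$\frac1{1-e^{-\omega}}=\frac12+\frac1\omega+\omega\sum_{n\ge1}\frac2{\omega^2+4\pi^2n^2}.$$
The sum decreases in $\omega$. At $\omega=4$ it exceeds $1/16$, because the left side exceeds $1$. This proves (7).

**Step 4: one step of the chain.** Fix $z_{n-1}=z\le R=R_n$, and drop the index $n$. Put $x=R^2/q$ and $x_0=R^2/z\ge R$. Then $\tau=x-x_0$ and $U=x_0/x$. Consequently
$$E[U^{-2}e^{-\tau/4}]=4/x_0\le4/R.\tag{8}$$

Let $A=\{q+\mathcal E\le R\}$ be the event that $R$ does not change. Put $D=x-R\ge\tau$. Then $P(A\mid U)=1-e^{-2RD/(R+D)}\le2R$. By (7),
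$$E[U^{-1}e^{-\tau/4};A]\le\int_0^\infty\frac{e^{-\tau/4}}{2+\tau}\,d\tau=e^{1/2}E_1(\tfrac12)<0.93,$$
where $E_1(\frac12)=0.5597\ldots$ is the exponential integral. By (8), $E[U^{-2}e^{-\tau/4};A]\le8$. Since $2\Lambda=1.02$, Hölder's inequality gives
$$E[U^{-2\Lambda}e^{-\tau/4};A]\le0.93^{0.98}\,8^{0.02}<0.98 .$$
Using $U^{-2\Lambda}\le(U^{-1/2})^{3/5}(U^{-2})^{2/5}$, Hölder's inequality and (8) also give
$$E[U^{-2\Lambda}e^{-\tau/4}]\le3R^{-2/5}.$$

On $A^c$, the increase of $R$ is exponential with rate $2$ and independent of $U$. So for any function $\psi\ge0$,
$$E[U^{-2\Lambda}e^{-\tau/4}\psi(R_{n+1})]\le0.98\,\psi(R)+3R^{-2/5}E\psi(R+\mathcal E).\tag{9}$$

Let $a(R)=600R^{-2/5}$, and define $R_*$ by $a(R_*)=1$. Take $\psi(R)=e^R\phi(R)$, where
$$\phi(R)=a(R)\exp\Big(\int_R^{R_*}a\Big)\ \text{ for }R\le R_*,\qquad \phi(R)=1\ \text{ for }R\ge R_*.$$
For $R\le R_*$ we have $1+\int_R^{R_*}\phi=\phi(R)/a(R)$. It follows that, for every $R>0$,
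$$E\psi(R+\mathcal E)=2e^R\int_R^\infty e^{-(x-R)}\phi(x)\,dx\le\frac{2\psi(R)}{a(R)}.$$
Thus the right side of (9) is at most $0.99\,\psi(R)$.

Since $z_n^\Lambda\le\psi(R_{n+1})$, iteration gives $E[G_nz_n^\Lambda\mid Y(0),z_0]\le0.99^n\psi(z_0)$. Finally,
$$\psi(z_0)\le Ce^{\mathcal E_0}e^{2Y(0)/5}\qquad\text{and}\qquad\Lambda+\tfrac25<1.$$
Taking expectations in (6) proves (5). ∎

## 5. Total disconnectedness

In this section $d=\lceil4b-1.01\rceil$. Put $\gamma=0.507$, so that
$$0<\sigma\le0.505<\gamma<\Lambda .$$

### 5.1 Costs and recolouring

For distinct $u,v\in\mathcal N_s$, define
$$w(u,v)=\exp\big(-e^s|x_u-x_v|^2/4\big),\qquad \rho_s(x)=\sum_{v\in\mathcal N_s}\exp\big(-e^s|x-x_v|^2/8\big),$$
$$V(u,v)=1+\Big(\frac{e^s|x_u-x_v|^2}{d}\Big)^\gamma+\Big(\beta\,\rho_s\big(\tfrac{x_u+x_v}2\big)^\beta\Big)^\gamma,\qquad c(u,v)=w(u,v)V(u,v).$$
The factor $V$ pays for the time that a distant or crowded pair needs in order to become typical. For disjoint sets of particles, $c(\cdot,\cdot)$ denotes the sum over pairs.

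Take two unrelated particles at times $s_1,s_2\le k$ and positions $x_1,x_2$, and put $t_i=e^{-s_i}$. A Gaussian integral shows that the expected sum of $w$ over pairs of their respective descendants at time $k$ is
$$e^{\sigma k}(t_1t_2)^b\Big(\frac2{t_1+t_2}\Big)^{d/2}\exp\Big(-\frac{|x_1-x_2|^2}{2(t_1+t_2)}\Big).\tag{10}$$
The weight $w$ is proportional to the heat kernel at time $2e^{-k}$. After weighting by $w$, the two trajectories are therefore the two ends of a Brownian bridge of duration $t_1+t_2$ from $x_1$ to $x_2$.

Fix an integer $L$ and $\varepsilon>0$, to be chosen later. Start at time $0$ from any finite configuration of red and blue particles, and let colours be inherited. Write $\mathsf R_k$ and $\mathsf B_k$ for the two colour classes at time $k$.

For $k\in\{1,\dots,L\}$, call a set $F\subset\mathsf R_k$ *weak* if all of the following hold:

* $F$ is the set of time-$k$ descendants of one particle alive at some time in $[0,k]$;
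* its time-$0$ ancestor is within distance $e^L\sqrt d$ of a blue particle;
* $c(F,\mathsf R_k\setminus F)\le\varepsilon\,c(F,\mathsf B_k)$.

Let $F_k$ be the union of the weak sets at time $k$. Weak sets are nested or disjoint. Summing over the maximal ones gives
$$c(F_k,\mathsf R_k\setminus F_k)\le\varepsilon\,c(\mathsf R_k,\mathsf B_k).\tag{11}$$

At time $L$, recolour all descendants of $F_1,\dots,F_L$ blue. Let $J_0=c(\mathsf R_0,\mathsf B_0)$, and let $J_L$ be the cost between the two colours after this recolouring.

**Proposition 9.** *There are $L$ and $\varepsilon$ such that, for all large $b$ and every initial coloured configuration, $EJ_L\le J_0/2$.*

**Proof of Theorem 1(b), assuming Proposition 9.** Fix a coordinate $m$, a rational number $z$ and an integer $n_0$. At time $n_0$, colour the particles in $\{x^{(m)}\le z\}$ blue and the others red. Apply the rescaled recolouring rule on successive time blocks of length $L$.

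Given the configuration at time $n_0$, both $2^lJ_{n_0+lL}$ and $e^{-bn}|\mathcal N_n|$ are non-negative supermartingales. They are therefore almost surely bounded.

By Lemma 3, for every $\kappa\in(0,1)$ and distinct $u,v\in\mathcal N_n$, the conditional probability that $S_u$ meets $S_v$ is at most $C_{\kappa,b}\,w(u,v)^{1-\kappa}$. Let $n$ be the end of a block. By Hölder's inequality, the conditional probability that some red $S_u$ meets some blue $S_v$ is at most
$$C_{\kappa,b}\,J_n^{1-\kappa}|\mathcal N_n|^{2\kappa}.$$
For small $\kappa$ this tends to $0$ almost surely. By bounded convergence, there is almost surely a block end at which the colouring splits $S$ into two disjoint compact sets.

By Lemma 3 and the second condition on weak sets, there are constants $\delta(n_0)\to0$ with the following property. Almost surely, for all large $n_0$, the blue part lies in $\{x^{(m)}\le z+\delta(n_0)\}$ and the red part lies in $\{x^{(m)}\ge z-\delta(n_0)\}$.

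Hence no connected subset of $S$ has points strictly on both sides of $\{x^{(m)}=z\}$. This holds for all $m$ and all rational $z$, so $S$ is TD. Lemma 4 completes the proof. ∎

### 5.2 Two spines

Fix an initial configuration and two distinct particles $i,j$ in it. Translate so that $x_i+x_j=0$. Define a law $Q$ on systems with two marked lineages by
$$Q[\Psi]=\frac1{e^{\sigma L}w(i,j)}\,E\sum_{u,v}w(u,v)\Psi(u,v),$$
where $u$ and $v$ range over the time-$L$ descendants of $i$ and $j$. By (10), $Q$ is a probability measure, and these laws are consistent in $L$.

Under $Q$, the two spines carry independent Poisson processes of branch points with intensity $ds\,\nu(dy)$. Their positions are
$$\xi_s=B(1-e^{-s}),\qquad\xi'_s=B(1+e^{-s}),$$
where $B$ is an independent Brownian bridge of duration $2$ from $x_i$ to $x_j$. Given these *spine data*, all side particles and all other initial particles start independent ordinary systems. Let $V_k$ be the value of $V$ for the two spines at time $k$.

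**Lemma 10.** *Let $A_0\supset\dots\supset A_L$ be events, with $A_k$ determined by the marked system up to time $k$. For $b\ge b(L)$,*
$$Q[V_L;A_L]\le Ce^{-\gamma L}\Big(V_0+\sum_{k=0}^Le^{\gamma k}Q(A_k)\Big).$$

*Proof.* Put $t=e^{-L}$. We have
$$e^{L/2}(\xi_L-\xi'_L)=e^{-L/2}(x_i-x_j)+\sqrt{2(1-t)}\,G,$$
with $G$ standard Gaussian. Since $E\big||G|^2/d-1\big|\to0$, the first two terms of $V_L$ contribute at most $Ce^{-\gamma L}V_0+CQ(A_L)$.

For the third term, split $\rho_L$ according to the origin of the particles, and use the subadditivity and concavity of $x\mapsto x^{\beta\gamma}$. The two spines themselves contribute at most $CQ(A_L)$.

*Other initial particles.* The midpoint of the spines is centred Gaussian with variance $(1-t)/2$. Put $\zeta=4t+\frac32(1-t)\in[1,4]$. The mean contribution of the other initial particles to $\rho_L$ is
$$e^{bL}(4t/\zeta)^{d/2}\sum_{v\ne i,j}e^{-|x_v|^2/(2\zeta)}\le4^{d/2}e^{(\sigma-b)L}\rho_0(0).$$
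Since $d\le4b$ and we may assume $b\ge L$, their contribution to $Q[V_L]$ is at most $Ce^{-\gamma L}V_0$.

*Side particles.* Let $m_k$ be the number of side particles born during $(k,k+1]$. Condition on the spine data and on the system up to time $k$. A side particle born at time $s\in(k,k+1]$ contributes in mean at most $4^{d/2}e^{(\sigma-b)(L-s)}$ to $\rho_L$. Since $A_L\subset A_k$ and $m_k$ is independent of $A_k$, these particles contribute at most
$$Ce^{-\gamma(L-k)}\,Q\big[(\beta m_k^\beta)^\gamma\big]\,Q(A_k).$$

Now $\beta m_k^\beta\le n^\beta e^{y_*}$, where $n$ is the number of spine branch points in the interval and $y_*$ is their maximal height. The variable $n$ is Poisson with mean $2(b+1)$, so each fixed moment of $n^\beta$ is bounded. By (1), $Q(y_*>y)\le8e^{-y}$. Since $\gamma<1$, Hölder's inequality gives $Q[(\beta m_k^\beta)^\gamma]\le C$. ∎

**Lemma 11.** *Suppose that $i$ is red and $j$ is blue. For $b\ge b(L,\varepsilon)$ and $1\le k\le L$,*
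$$Q(\text{the red spine is not in }F_k)\le C\big(V_0^{1/\gamma}e^{-k}\big)^\Lambda .$$

*Proof.* Let $a=10+\lceil\gamma^{-1}\log V_0\rceil$. The claim is trivial if $k\le a$. Only finitely many pairs $a<k\le L$ remain, so fix one. It suffices to show that the probability has upper limit at most $Ce^{-\Lambda(k-a)}$ as $b\to\infty$, along any sequence of configurations satisfying
$$|x_i-x_j|^2\le de^{a-10},\qquad \beta\rho_0(0)^\beta\le e^{a-10}.\tag{12}$$
In particular, $i$ satisfies the distance condition for weak sets. Below, "w.h.p." and $o(1)$ refer to $Q$-probability in this limit. Write
$$[Z]=\beta\log Z-2\log b .$$

**Step 1: spine geometry.** Apply Gaussian concentration and a union bound over the $O(b)$ spine branch times, together with the time $k$. An increment of $B$ between two of the corresponding points, over a duration $\tau$, has squared norm
$$d\big(\tau+\chi\tau^2+o(1)\big),\qquad \chi=\frac{|x_i-x_j|^2}{4d}-\frac12 .$$
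If both times are at least $a$, then $|\chi|\tau<10^{-3}$ by (12). Likewise, w.h.p. at all these times $|\xi_s|^2\le C_Ld$, and $|\xi_s|^2\le d$ when $s\ge a$.

Consider two spine branch points with heights $y,y'$, at times $\Delta$ apart. Let $\bar I$ be the expression (10) multiplied by their numbers of children. Since $\beta d\to4$,
$$[\bar I]=y+y'-2\log\cosh\frac\Delta2-\frac{\beta|x_1-x_2|^2}{2(t_1+t_2)}+o(1).$$
For $x\ge0$ we have $x-\log2\le\log\cosh x\le x\le\log\cosh x+\tanh x$. Also, $\tau=t_1+t_2$ for points on different spines, while $\tau=(t_1+t_2)\tanh(\Delta/2)$ for points on the same spine. Hence, w.h.p.:
$$\begin{aligned}
[\bar I]&\ge y+y'-\Delta-2.005&&\text{on different spines, both after time }a,\\
[\bar I]&\le y+y'-\Delta+0.005&&\text{on the same spine, both after time }a,\\
[\bar I]&\le y+y'-\Delta+\log4+0.005&&\text{in all cases.}
\end{aligned}\tag{13}$$

**Step 2: attachment to blue.** For one branch point in the family of $i$ and one in the family of $j$, let $I$ be the sum of $w$ over pairs of their time-$k$ descendants. Under the ordinary law, its conditional mean is $\bar I$.

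Fix $M$, and sum over pairs of branch points before time $k$ with heights above $-M$. By the definition of $Q$,
$$Q\big[\#\{\text{such spine pairs with }I\le\bar I/b\}\big]=\frac{E\sum I\,\mathbf 1\{I\le\bar I/b\}}{e^{\sigma k}w(i,j)}\le\frac1b\,\frac{E\sum I}{e^{\sigma k}w(i,j)}\le\frac{(4ke^M)^2}b .$$
Therefore, w.h.p., every such pair on the two spines with times in $(a,k)$ satisfies
$$[I]\ge y+y'-\Delta-2.01 .\tag{14}$$

**Step 3: attachment to red.** Using the branch points $(s,y)$ of the red spine, set
$$H_b=\max\Big\{0,\ \log4+\max_{s\le a}\big(y-(a-s)\big)\Big\},$$
$$Y_b(r)=\max\Big\{H_b-(r-a),\ \max_{a<s\le k}\big(y-|s-r|\big)\Big\}.$$
Fix $r\in(a,k)$, and let $F$ be the set of time-$k$ descendants of the red spine particle at time $r$. We claim that w.h.p.
$$[c(F,\mathsf R_k\setminus F)]\le2Y_b(r)+0.01.\tag{15}$$

We first deal with the factor $V$, using the inequality
$$|x-x'|^2/4\ge|x|^2/6-|x'|^2/2 .\tag{16}$$
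Let $Z=\sum_{v\in\mathcal N_k}e^{-|x_v|^2/6}$. Given the spine data, its mean is at most $2+e^{bk}(\rho_0(0)+m)$, where $m$ is the number of side particles born before $k$. By (1), (12) and Markov's inequality, $Z^\beta\le b^2$ w.h.p. By (16), $\rho_k(x)\le Ze^{|x|^2/2}$. Thus, w.h.p., all distinct $u,v\in\mathcal N_k$ satisfy
$$c(u,v)\le C_Lb^2\,\tilde w(u,v),\qquad\text{where }\tilde w(u,v)=w(u,v)e^{\beta(|x_u|^2+|x_v|^2)}.$$
By the bridge description following (10), replacing $w$ by $\tilde w$ multiplies (10) by at most $C\exp(4\beta(|x_1|^2+|x_2|^2))$.

We now bound the mean of $\tilde w(F,\mathsf R_k\setminus F)$ given the spine data. Each member of $F$ descends from a side particle born at a branch point $(s',y')$ with $s'>r$. The only exception is the spine itself, which we treat as a point with time $k$ and height $-\log b$. In both cases $y'-(s'-r)\le Y_b(r)$ for large $b$. The members of $\mathsf R_k\setminus F$ have two possible origins.

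* *A branch point of the red spine before $r$.* The extra factor from $\tilde w$ is at most $C_L$. By (13) and the definition of $H_b$, each pair of branch points contributes a term with $[\,\cdot\,]\le2Y_b(r)+0.005+o(1)$.

* *Another initial particle.* By (10) and (16), all the other initial particles together contribute, against the point $(s',y')$, at most
$$C(be^{y'})^be^{-bs'}2^{d/2}e^{|\xi_{s'}|^2/2}\rho_0(0).$$
By (12), this term satisfies
$$[\,\cdot\,]\le y'-s'+\log4+2+(a-10)+o(1)\le\big(y'-(s'-r)\big)-(r-a)\le2Y_b(r).$$

There are $O(b^2)$ terms in total. Markov's inequality now gives (15).

**Step 4: conclusion.** By (1), the processes of spine branch points converge to independent Poisson processes with intensity $e^{-y}ds\,dy$. Shift time by $a$. Then $H_b$ converges to a variable $H$ as in Section 4. The limit of $Y_b$ is at most the function $Y$ of that section, since $Y$ also uses points after the time horizon.

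A breach is defined by strict inequalities. Up to an arbitrarily small probability, if there is a breach before $k-a$, then there is one whose heights exceed a fixed $-M$ and whose time $r$ lies in a fixed finite set.

Since $\log8>2.02$ and $c\ge w$, the estimates (14) and (15) then give
$$c(F,\mathsf R_k\setminus F)\le\varepsilon\,c(F,\mathsf B_k)$$
w.h.p. So $F$ is weak, and the red spine belongs to $F_k$. Proposition 8 finishes the proof. ∎

### 5.3 Proof of Proposition 9

A red–blue pair after recolouring is of one of two kinds.

*Old pairs* descend from an initial red–blue pair $(i,j)$, and their red lineage avoids $F_1,\dots,F_L$. Let $A_k$ be the event that the red spine avoids $F_1,\dots,F_k$. Since $\gamma<\Lambda$, Lemma 11 gives
$$\sum_{k=0}^Le^{\gamma k}Q(A_k)\le\sum_{k\ge0}e^{\gamma k}\min\big\{1,\ C(V_0^{1/\gamma}e^{-k})^\Lambda\big\}\le CV_0 .$$
By Lemma 10, the expected cost of the old pairs descended from $(i,j)$ is
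$$e^{\sigma L}w(i,j)\,Q[V_L;A_L]\le Ce^{(\sigma-\gamma)L}c(i,j).$$

*New pairs* descend from $F_k\times(\mathsf R_k\setminus F_k)$ for some $k$. Lemma 10, applied with trivial events, shows that over any integer time at most $L$ the expected cost descended from a pair grows by at most a factor $C_L$. By (11), the new pairs have expected total cost at most $LC_L^2\varepsilon J_0$.

Adding the two bounds,
$$EJ_L\le\big(Ce^{-0.002L}+LC_L^2\varepsilon\big)J_0,$$
where $C$ does not depend on $L$, $\varepsilon$ or $b$. Choose $L$ large, then $\varepsilon$ small, and finally $b\ge b(L,\varepsilon)$. This proves Proposition 9 and completes the proof of Theorem 1. ∎
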